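\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{claim}{Claim}[section]
\newtheorem{conj}[claim]{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{lem}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[claim]{Definition}
\newtheorem{rem}[claim]{Remark}
\newtheorem{ex}[claim]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{{\overline{\Q}}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\lcm}{{\mathrm{lcm}}}
\newcommand{\Prob}{{\mathbb P}}

\title{Additive relations among roots and the least common multiple of a polynomial sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
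Let $f\in\Z[x]$ be irreducible of degree $d\ge 2$ and let $L_f(N)=\lcm(f(1),\ldots,f(N))$. Cilleruelo's conjecture predicts that $\log L_f(N)\sim(d-1)N\log N$. The lower bounds $\log L_f(N)\gtrsim c\,N\log N$ of Maynard--Rudnick, Sah, Entin and Technau all have $c<2$, however large $d$ is.

We prove lower bounds in which $c$ grows like a power of $d$. For an explicit family of Galois resolvents we obtain
$$\log L_f(N)\gtrsim d^{\,1-O(1/\log\log d)}N\log N,$$
which has the conjectured exponent of $d$. We also show that $c$ is large whenever the roots of $f$ contain a large sumset. This covers the minimal polynomials of sums of algebraic numbers from linearly disjoint fields, and gives $c\gg\sqrt d/\log d$ for the minimal polynomial of $\sqrt{p_1}+\ldots+\sqrt{p_k}$. We do not prove the conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

The prime number theorem is equivalent to the asymptotic $\log\lcm(1,\ldots,N)\sim N$. Its analog for a nonlinear polynomial $f\in\Z[x]$ concerns
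$$L_f(N)=\lcm(f(1),f(2),\ldots,f(N)),$$
whose size is governed by the prime factors of $f(n)$ that exceed $N$. Cilleruelo \cite{Cil11} determined the growth of $L_f(N)$ for irreducible quadratics and proposed the following

\begin{conj}\label{conj}
If $f\in\Z[x]$ is irreducible of degree $d\ge2$, then $\log L_f(N)\sim(d-1)N\log N$.
\end{conj}

\noindent{\bf Convention.} The symbols $o(\cdot)$, $\sim$ and $\gtrsim$ refer to $N\to\infty$ through all integers, with $f$ fixed. By $A\gtrsim B$ we mean $A\ge(1+o(1))B$.
\medskip

Cilleruelo's argument gives the upper bound in Conjecture \ref{conj} in every degree, and Rudnick and Zehavi \cite{RZ21} proved a version averaged over shifts of $f$. For an individual $f$ the problem is to establish
\begin{equation}\label{eq:c}
\log L_f(N)\gtrsim c\,N\log N
\end{equation}
with $c$ as close to $d-1$ as possible. Maynard and Rudnick \cite{MR21} obtained $c=1/d$, and Sah \cite{Sah20} obtained $c=1$.

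Larger constants have come from linear relations among the roots of $f$. Entin \cite{Ent24} obtained $c=(d-1)/(d-r)$ when the roots split into $r$ sets, each having a linear combination with positive integer coefficients that lies in $\Z$. Technau \cite{Tec24} independently treated even polynomials, where $r=d/2$. Since $r\le d/2$ always, these constants are less than $2$, and we know of no published bound with $c\ge2$ for any polynomial.

These results rest on a bound, valid for \emph{every} large prime, on the number of values $f(1),\ldots,f(N)$ which the prime divides. Here we allow a prime to divide many of the values, and show instead that such primes are scarce. For polynomials with enough relations among their roots this gives (\ref{eq:c}) with $c$ a power of $d$, and with an exponent tending to $1$ along one family.

Throughout, $S\subset\Qb$ is the set of roots of $f$, and $s$ is the dimension of the subspace that $S$ spans in the $\Q$-vector space $\Qb/\Q$. Thus $1\le s\le d-1$.

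\begin{defi}
A \emph{circuit} is a minimal subset $C\subset S$ that is linearly dependent modulo $\Q$. Up to sign it carries a unique relation $\sum_{\alpha\in C}a_\alpha\alpha\in\Q$ with integers $a_\alpha$ of greatest common divisor $1$, and its \emph{height} is $\max|a_\alpha|$. A subset of $S$ is \emph{tame} if every circuit in it has height at most $d^{s(s+3)}$.
\end{defi}

\begin{thm}\label{thm1}
Let $f\in\Z[x]$ be irreducible of degree $d\ge3$, and let $J$ be the largest size of a tame subset of its roots. Then
$$\log L_f(N)\gtrsim\frac{d-2}{J}N\log N.$$
\end{thm}

The theorem is strongest when $s$ is much smaller than $d$. Algebraic numbers with this property are studied in \cite{BDEPS04}, and the classical Galois resolvents provide examples.

\begin{cor}\label{cor1}
Let $\theta_1,\ldots,\theta_n$ be the roots of a monic integer polynomial of degree $n\ge3$ with Galois group $S_n$, and let $B\ge(n!)^{n(n+1)}$ be an integer. Then
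$$f(x)=\prod_{\sigma\in S_n}\Bigl(x-\sum_{i=1}^nB^i\theta_{\sigma(i)}\Bigr)\in\Z[x]$$
is irreducible of degree $d=n!$, and
$$\log L_f(N)\gtrsim\frac{d-2}{2^{n-1}}N\log N.$$
\end{cor}

\begin{proof}
Write $\alpha_\sigma=\sum_iB^i\theta_{\sigma(i)}$. Let $P_\sigma$ be the permutation matrix with ones in the positions $(i,\sigma(i))$, and let $\mathbf 1$ be the all-ones matrix. We claim that for integers $a_\sigma$ with $\sum|a_\sigma|<B$,
\begin{equation}\label{eq:lift}
\sum_\sigma a_\sigma\alpha_\sigma\in\Q\quad\Longrightarrow\quad\sum_\sigma a_\sigma P_\sigma\in\Q\cdot\mathbf 1.
\end{equation}
The vectors $v\in\Q^n$ with $\sum v_j\theta_j\in\Q$ form a proper $S_n$-submodule containing the constant vectors, so they are all constant. Put $(u_{ij})=\sum a_\sigma P_\sigma$. The hypothesis of (\ref{eq:lift}) then gives $\sum_iB^i(u_{ij}-u_{ij'})=0$ for all $j,j'$. As $|u_{ij}-u_{ij'}|<B$, each of these differences is zero. Every row of $(u_{ij})$ is therefore constant, and all rows have the same sum $\sum a_\sigma$. This proves (\ref{eq:lift}).

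By (\ref{eq:lift}) the $\alpha_\sigma$ are distinct. They are conjugate, so $f$ is irreducible. Also $s\le n-1$.

Let $I\subset S$ be tame, and choose a maximal subset $I_0\subset I$ that is independent modulo $\Q$, so that $|I_0|\le n-1$. Every other element of $I$ forms a circuit with some elements of $I_0$. The coefficients of this circuit have absolute sum at most $nd^{(n-1)(n+2)}<B$. By (\ref{eq:lift}), all $P_\sigma$ with $\alpha_\sigma\in I$ lie in the span of $\mathbf 1$ and the $P_\tau$ with $\alpha_\tau\in I_0$.

The entries of $P_\sigma$ sum to $n$, so these matrices lie in an affine space of dimension at most $n-1$. Some fixed set of at most $n-1$ entries determines a point of this space. The space therefore contains at most $2^{n-1}$ matrices with entries in $\{0,1\}$, an observation of Odlyzko \cite{Odl88}. Hence $J\le2^{n-1}$, and Theorem \ref{thm1} applies.
\end{proof}

\begin{rem}
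For $d=24,120,720$ the constant in Corollary \ref{cor1} is $11/4$, $59/8$, $359/16$. For large $n$ it is $d^{\,1-O(1/\log\log d)}$, while the upper bound is $d-1$.
\end{rem}

Theorem \ref{thm1} makes use of relations with large coefficients. Our other two results make use of the relations $\alpha_1+\alpha_2=\alpha_3+\alpha_4$ present in a sumset, and need no large parameter such as $B$.

\begin{thm}\label{thm2}
Let $f\in\Z[x]$ be irreducible of degree $d\ge2$. Suppose that $B_1+B_2\subset S$ for sets $B_1,B_2\subset\Qb$ with $|B_1|,|B_2|\ge m\ge1$. Then
$$\log L_f(N)\gtrsim\frac{m^{1/3}}{20}N\log N.$$
\end{thm}

\begin{thm}\label{thm3}
Let $f\in\Z[x]$ be irreducible. Suppose that $B_1+\ldots+B_k\subset S$, where $k\ge3$, $2\le|B_1|\le\ldots\le|B_k|$, and the sums $b_1+\ldots+b_k$ with $b_i\in B_i$ are distinct. Put $q=\lfloor(k-1)/2\rfloor$. Then
$$\log L_f(N)\gtrsim\frac{|B_1|\cdots|B_q|}{96(k-1)}N\log N.$$
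\end{thm}

\begin{cor}\label{cor2}
Let $\beta_1,\ldots,\beta_k$ be algebraic numbers of degrees $2\le d_1\le\ldots\le d_k$ with $[\Q(\beta_1,\ldots,\beta_k):\Q]=d_1\cdots d_k$, and let $f\in\Z[x]$ be the minimal polynomial of $\beta_1+\ldots+\beta_k$. Then $d=d_1\cdots d_k$, and (\ref{eq:c}) holds with
$$c=\frac{d_1^{1/3}}{20}\quad(k=2),\qquad c=\frac{d_1\cdots d_{\lfloor(k-1)/2\rfloor}}{96(k-1)}\quad(k\ge3).$$
\end{cor}

\begin{proof}
Let $B_i$ be the set of conjugates of $\beta_i$. By the degree condition, $\mathrm{Gal}(\Qb/\Q)$ acts transitively on $B_1\times\ldots\times B_k$, so $S=B_1+\ldots+B_k$. Order $\C$ lexicographically by real and imaginary parts. The sum of the largest elements of the $B_i$ has only one representation, and by transitivity so does every other sum. Now apply Theorem \ref{thm2} or Theorem \ref{thm3}.
\end{proof}

\begin{ex}
Let $p_1,\ldots,p_k$ be distinct primes, $k\ge3$. The Swinnerton-Dyer polynomial $f=\prod(x\pm\sqrt{p_1}\pm\ldots\pm\sqrt{p_k})$ has degree $d=2^k$ and satisfies
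$$\log L_f(N)\gtrsim\frac{\sqrt d}{192\log_2d}N\log N.$$
\end{ex}

\begin{ex}
Let $n\ge6$, and in Corollary \ref{cor1} replace the powers $B^i$ by any integers for which the $n!$ roots remain distinct. Split $\{1,\ldots,n\}$ into three blocks of size at least $\lfloor n/3\rfloor$. The permutations preserving each block produce a sumset as in Theorem \ref{thm3}, so (\ref{eq:c}) holds with $c=\lfloor n/3\rfloor!/192$.
\end{ex}

\begin{rem}
These results also bound the radical $\ell_f(N)=\mathrm{rad}(L_f(N))$. For $d\ge3$, work of Hooley \cite{Hoo67} and Browning \cite{Bro11} shows that only $o(N)$ of the values $f(1),\ldots,f(N)$ are divisible by $p^{\lfloor3d/4\rfloor+1}$ for some prime $p>N$; see \cite[Proposition 2.2]{Ent24}. The primes $p\le N$ contribute $O(N)$ to $\log L_f(N)$. Hence (\ref{eq:c}) implies
$$\log\ell_f(N)\gtrsim\frac{c}{\lfloor3d/4\rfloor}N\log N.$$
In Corollary \ref{cor1} this constant is $d^{-O(1/\log\log d)}$, whereas the general bound \cite[Theorem 1]{Ent24} has a constant of order $1/d$. Under the ABC conjecture $\log\ell_f(N)\sim\log L_f(N)$ (see \cite{EL25}), and then all our bounds hold for $\ell_f(N)$ unchanged.
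\end{rem}

\begin{rem}
Our results fall short of Conjecture \ref{conj}: we do not obtain the asymptotic for any $f$ of degree greater than $2$. They also give nothing new when the only linear relation among the roots is the one coming from the trace.
\end{rem}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4} respectively.

\section{General strategy and proof of Theorem \ref{thm1}}\label{sec2}

Chebyshev's method measures the total weight of the primes modulo which a root of $f$ is congruent to a small integer. We apply it also to integer combinations $\gamma$ of the roots. With the normalization below, the primes modulo which $\gamma$ falls into a given interval of length $\epsilon N$ have weight at most $\epsilon$. We then show that a prime dividing many of the values $f(n)$ forces suitable combinations $\gamma$ to concentrate, so that such primes cannot carry too much weight.

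The only result we import is the standard estimate for the contribution of large primes to $f(1)\cdots f(N)$; see \cite[Propositions 2.1 and 3.1]{Sah20} or \cite[\S3]{Tec24}.

\begin{prop}\label{prop:cheb}
Let $f\in\Z[x]$ be irreducible of degree $d\ge2$ and let $D\ge1$ be fixed. Then
$$\sum_{n=1}^N\sum_{p>DN}v_p(f(n))\log p\sim(d-1)N\log N.$$
\end{prop}

The following notation is used in the rest of the paper. Let $f_d$ be the leading coefficient of $f$, let $K=\Q(S)$, and let $M\subset K$ be the additive group generated by $1$ and $S$. The elements of $f_dM$ are algebraic integers. A constant $D=D(f)\ge|f_d|$ will be fixed in Lemma \ref{lem:exact}.

By a \emph{modulus} we mean a power $\fq=\fp^k$, $k\ge1$, of a prime ideal $\fp$ of $K$ lying over a prime $p>DN$. The elements of $M$ are $\fp$-integral, so they can be reduced modulo $\fq$. We give $\fq$ the weight
$$w(\fq)=\frac{\log\mathrm N\fp}{[K:\Q]\,N\log N},$$
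where $\mathrm N\fp$ is the absolute norm, and we set
$$I(\fq)=\{\alpha\in S:\ \alpha\equiv n\ (\mathrm{mod}\ \fq)\text{ for some }1\le n\le N\}.$$
Since $p>N$, the integer $n=n_\alpha$ attached to $\alpha\in I(\fq)$ is unique. Let $\cQ$ be the finite set of moduli with $I(\fq)\ne\emptyset$, and put
$$\Lambda=\Lambda(N)=\sum_{\fq\in\cQ}w(\fq).$$
Every $\fq\in\cQ$ divides $L_f(N)$, and $\sum_\fp v_\fp(L_f(N))\log\mathrm N\fp=[K:\Q]\log L_f(N)$. Therefore
\begin{equation}\label{eq:L}
\log L_f(N)\ge\Lambda\,N\log N,
\end{equation}
and in each theorem it suffices to bound $\Lambda$ from below.

\begin{lem}\label{lem:upper}
Fix $\gamma\in M\setminus\Q$. Uniformly for integers $|h|\le N$, the moduli $\fq$ with $\gamma\equiv h\pmod\fq$ have total weight at most $(1+o(1))/N$.
\end{lem}

\begin{proof}
These moduli divide the nonzero algebraic integer $x=f_d(\gamma-h)$, all of whose conjugates are $O(N)$. It remains to note that
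$$\sum_\fp v_\fp(x)\log\mathrm N\fp=\log|N_{K/\Q}(x)|\le[K:\Q](\log N+O(1)).\qedhere$$
\end{proof}

\begin{lem}\label{lem:mass}
For $\alpha\in S$ and $1\le n\le N$, let $\mu(n)$ be the total weight of the moduli $\fq$ with $\alpha\equiv n\pmod\fq$. Then $\mu(n)$ does not depend on $\alpha$, and
\begin{equation}\label{eq:mass}
\sum_{n=1}^N\mu(n)=1-\frac1d+o(1),\qquad\sum_{\fq\in\cQ}w(\fq)|I(\fq)|=d-1+o(1).
\end{equation}
In particular $1-1/d+o(1)\le\Lambda\le d-1+o(1)$.
\end{lem}

\begin{proof}
We have $N_{K/\Q}(n-\alpha)=(f(n)/f_d)^{[K:\Q]/d}$, and so
$$\mu(n)=\frac1{dN\log N}\sum_{p>DN}v_p(f(n))\log p.$$
Proposition \ref{prop:cheb} gives the first formula, and summing it over $\alpha\in S$ gives the second. The bounds on $\Lambda$ follow from $1\le|I(\fq)|\le d$.
\end{proof}

For $\fq\in\cQ$, let $R(\fq)\subset M$ be the additive group generated by the numbers $\alpha-n_\alpha$ with $\alpha\in I(\fq)$. All its elements vanish modulo $\fq$. The next lemma says that the integers $n_\alpha$ satisfy exactly, and not just modulo $p$, every linear relation satisfied by the corresponding roots. The same principle is applied to particular relations in \cite{Ent24,Tec24}.

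\begin{lem}\label{lem:exact}
If $D$ is large enough in terms of $f$, then $R(\fq)\cap\Q=\{0\}$ for all $\fq\in\cQ$.
\end{lem}

\begin{proof}
For each $I\subset S$ fix a basis of the lattice $V_I=\{a\in\Z^I:\sum a_\alpha\alpha\in\Q\}$. Choose $D\ge|f_d|$ so that
$$|f_d|\Bigl(\Bigl|\sum a_\alpha\alpha\Bigr|+\sum|a_\alpha|\Bigr)\le D$$
for each of these finitely many basis vectors $a$.

Let $I=I(\fq)$. For a basis vector $a$ of $V_I$, the number $f_d\sum a_\alpha(\alpha-n_\alpha)$ is a rational integer of absolute value at most $DN$. It lies in $\fp$, so it is divisible by $p>DN$ and must vanish. By linearity $\sum a_\alpha(\alpha-n_\alpha)=0$ for all $a\in V_I$. Every rational element of $R(\fq)$ has this form.
\end{proof}

The key step for Theorem \ref{thm1} is that a circuit of large height is rarely contained in $I(\fq)$.

\begin{lem}\label{lem:circuit}
Let $Q>s$ be an integer and let $C\subset S$ be a circuit of height greater than $Q^s$. Then the moduli $\fq$ with $C\subset I(\fq)$ have total weight at most $s/Q+o(1)$.
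\end{lem}

\begin{proof}
Write $C=\{\alpha_0,\ldots,\alpha_t\}$, where $1\le t\le s$. Let $\sum_{i=0}^ta_i\alpha_i=r\in\Q$ be its relation, numbered so that $|a_0|>Q^s$. Dirichlet's approximation theorem provides integers $b_0,\ldots,b_t$ with $1\le b_0\le Q^t$ such that
$$\epsilon_i=b_i-b_0a_i/a_0\quad\text{satisfies}\quad|\epsilon_i|\le1/Q\qquad(1\le i\le t).$$
The $\epsilon_i$ are not all zero. Otherwise $a_0$ would divide every $b_0a_i$, and hence $b_0$, whereas $0<b_0<|a_0|$. Since $\alpha_1,\ldots,\alpha_t$ are independent modulo $\Q$, the element
$$\gamma=\sum_{i=0}^tb_i\alpha_i=\frac{b_0r}{a_0}+\sum_{i=1}^t\epsilon_i\alpha_i$$
of $M$ is irrational. It does not depend on $N$ or $\fq$.

Suppose that $C\subset I(\fq)$, and write $n_i=n_{\alpha_i}$. Lemma \ref{lem:exact} gives $\sum a_in_i=r$. Thus $\gamma$ is congruent modulo $\fq$ to the integer
$$h=\sum_{i=0}^tb_in_i=\frac{b_0r}{a_0}+\sum_{i=1}^t\epsilon_in_i.$$
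This integer lies in an interval of length at most $sN/Q$, which is independent of $\fq$ and is contained in $[-N,N]$ for large $N$. Summing Lemma \ref{lem:upper} over the integers of that interval completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $Q=d^{s+3}$. A circuit has at most $s+1$ elements, so there are at most $d^{s+1}$ circuits. By Lemma \ref{lem:circuit}, the moduli for which $I(\fq)$ is not tame have total weight at most
$$d^{s+1}s/Q+o(1)\le1/d+o(1).$$
For these moduli $|I(\fq)|\le d$, and for the others $|I(\fq)|\le J$. So (\ref{eq:mass}) gives $d-1\le J\Lambda+1+o(1)$, and the theorem follows from (\ref{eq:L}).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We begin with a Fourier-analytic form of Lemmas \ref{lem:upper} and \ref{lem:mass}, which also serves for Theorem \ref{thm3}.

Let $B_1+\ldots+B_k\subset S$ with $k\ge2$ and all $B_i$ nonempty. We may assume that $B_i\subset M$. Indeed, pick $b_i\in B_i$, replace $B_i$ by $B_i-b_i$ for $i\ge2$, and replace $B_1$ by $B_1+b_2+\ldots+b_k$.

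For $\fq\in\cQ$, let $G_\fq$ be the compact group of characters of $M/R(\fq)$. Integrals over $G_\fq$ are taken with respect to the Haar probability measure. For $x\in M$, the integral of $\chi(x)$ is $1$ if $x\in R(\fq)$ and $0$ otherwise.

Write $\chi(1)=e^{2\pi i\vartheta(\chi)}$ with $\vartheta(\chi)\in(-1/2,1/2]$. By Lemma \ref{lem:exact} the element $1$ has infinite order in $M/R(\fq)$. Hence \emph{$\vartheta$ is uniformly distributed on $(-1/2,1/2]$}. This is our reason for working in $M/R(\fq)$ rather than in the residue ring of $\fq$.

Put $T=\lfloor N/3\rfloor$ and assume $T\ge5$. For nonempty $E\subset\{1,\ldots,k\}$ define the following functions on $G_\fq$:
$$\kappa(\chi)=\frac1T\sum_{t=1}^T\chi(t),\qquad\varphi_i(\chi)=\frac1{|B_i|}\sum_{b\in B_i}\chi(b),\qquad\psi_E=|\kappa|^2\prod_{i\in E}|\varphi_i|^2.$$

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item[(i)] We have
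$$N\sum_{\fq\in\cQ}w(\fq)\int_{G_\fq}|\kappa|^3\prod_{i=1}^k|\varphi_i|\ \ge\ 1-\frac3d+o(1).$$
\item[(ii)] Suppose that the sums $\sum_{i\in E}b_i$ with $b_i\in B_i$ are distinct and that $\prod_{i\in E}|B_i|\ge m$. Then
$$N\sum_{\fq\in\cQ}w(\fq)\int_{G_\fq}\psi_E\ \le\ 1+\frac{3\Lambda}m+o(1).$$
\end{enumerate}
\end{lem}

\begin{proof}
{\bf (i).} Choose $b_i\in B_i$ and $t_1,t_2,t_3\in\{1,\ldots,T\}$ independently and uniformly at random. Then $\alpha=\sum b_i$ is a root of $f$, and $\nu=t_1+t_2+t_3$ lies in $[1,N]$. If $\alpha\equiv\nu\pmod\fq$, then $\alpha-\nu$ is one of the generators of $R(\fq)$. Hence
$$\Prob(\alpha\equiv\nu\ (\mathrm{mod}\ \fq))\le\Prob(\alpha-\nu\in R(\fq))=\int_{G_\fq}\overline\kappa^{\,3}\prod_i\varphi_i\le\int_{G_\fq}|\kappa|^3\prod_i|\varphi_i|.$$
Multiply by $w(\fq)$ and sum over $\fq$. The left side becomes $\sum_ng(n)\mu(n)$, where $g(n)=\Prob(\nu=n)\le1/T$. By Lemma \ref{lem:upper} there is a number $\mu^*=(1+o(1))/N$ with $\mu(n)\le\mu^*$ for all $n$. Using (\ref{eq:mass}) we obtain
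$$\sum_{n=1}^Ng(n)\mu(n)\ge\mu^*-\frac1T\sum_{n=1}^N(\mu^*-\mu(n))=\frac{1-3/d+o(1)}N.$$

{\bf (ii).} Choose $\beta,\beta'\in\sum_{i\in E}B_i$ and $t,t'\in\{1,\ldots,T\}$ independently and uniformly at random. Then
$$\int_{G_\fq}\psi_E=\Prob(\beta-\beta'+t-t'\in R(\fq)).$$
If $\beta=\beta'$, this event forces $t=t'$ by Lemma \ref{lem:exact}. That case has probability at most $1/(mT)$, so it contributes at most $N\Lambda/(mT)=3\Lambda/m+o(1)$ to the sum in (ii).

If $\beta\ne\beta'$, then $\gamma=\beta-\beta'$ is the difference of two distinct roots of $f$. It is nonzero and has trace zero, so it is irrational. The event now implies $\gamma\equiv t'-t\pmod\fq$. There are finitely many possible $\gamma$, so by Lemma \ref{lem:upper} the moduli satisfying this congruence have weight at most $(1+o(1))/N$, uniformly in $\beta,\beta',t,t'$. This case contributes at most $1+o(1)$.
\end{proof}

The two estimates have the same main term $1$. Consequently, if the integral in (i) is always appreciably smaller than an average of those in (ii), then $\Lambda/m$ cannot be small. For two summands the saving comes from the following inequality of Nash type.

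\begin{lem}\label{lem:nash}
Let $\psi=\psi_E$ and $A=\int_{G_\fq}\psi$. Then $\int_{G_\fq}|\kappa|\psi\le A-T^2A^3/64$.
\end{lem}

\begin{proof}
For $|\vartheta|\le1/(2T)$, the bound $|\sin\pi u|\ge2|u|$ on $[-1/2,1/2]$ gives
$$1-|\kappa|^2=\frac2{T^2}\sum_{t,t'=1}^T\sin^2\pi\vartheta(t-t')\ge8\vartheta^2\,\frac{T^2-1}6\ge T^2\vartheta^2,$$
so $1-|\kappa|\ge T^2\vartheta^2/2$. For $|\vartheta|\ge1/(2T)$ we have $|\kappa|\le(T\sin\frac\pi{2T})^{-1}\le1/\sqrt2$. Since $A\le\int|\kappa|^2=1/T$, it follows in both ranges that
$$1-|\kappa|\ge T^2A^2/32\qquad\text{whenever }|\vartheta|\ge A/4.$$
The set $\{|\vartheta|<A/4\}$ has measure $A/2$, and $\psi\le1$. So the integral of $\psi$ over the complement of this set is at least $A/2$. Therefore $\int(1-|\kappa|)\psi\ge T^2A^3/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{lem:mass} gives $\Lambda\ge1/2+o(1)$, so we may assume $m>1000$. Note that $d\ge m$. For $i=1,2$ put $x_i(\fq)=N\int_{G_\fq}\psi_{\{i\}}$, and let
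$$X=\frac12\sum_{i=1}^2\sum_{\fq\in\cQ}w(\fq)x_i(\fq).$$
We have $|\kappa|^3|\varphi_1\varphi_2|\le\frac12|\kappa|(\psi_{\{1\}}+\psi_{\{2\}})$, and $T^2/(64N^2)\ge1/600$ for large $N$. Lemma \ref{lem:compare}(i), Lemma \ref{lem:nash} and H\"older's inequality now give
$$1-\frac3d+o(1)\le X-\frac1{1200}\sum_{i=1}^2\sum_{\fq\in\cQ}w(\fq)x_i(\fq)^3\le X-\frac{X^3}{600\Lambda^2}.$$
In particular $X^3\ge0.9$ for large $N$. On the other hand $X\le1+3\Lambda/m+o(1)$ by Lemma \ref{lem:compare}(ii). Since $\Lambda\ge3/4$ for large $N$, we also have $3/d\le4\Lambda/m$. Altogether
$$\frac{0.9}{600\Lambda^2}\le\frac{7\Lambda}m+o(1).$$
As $\Lambda$ is bounded, this gives $\Lambda^3\ge m/8000$ for large $N$. The theorem follows from (\ref{eq:L}).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

With three or more summands we can save a fixed proportion of $\int\psi_E$, however small this integral is. The reason is that the level sets of $\psi_E$ grow under the group operation. This idea comes from Hal\'asz's work on concentration functions \cite{Hal77}, and Kahn, Koml\'os and Szemer\'edi \cite{KKS95} used it in a similar way to compare two random walks.

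\begin{lem}\label{lem:halasz}
Let $\psi=\psi_E$ and $0<\epsilon\le1$. Then
$$\int_{G_\fq}\psi^{1+\epsilon}\le\Bigl(1-\frac\epsilon{24}\Bigr)\int_{G_\fq}\psi.$$
\end{lem}

\begin{proof}
Let $y=\beta-\beta'+t-t'$ be the symmetric random element of $M$ from the proof of Lemma \ref{lem:compare}(ii). Then
$$1-\psi(\chi)=\tfrac12\,\mathbb E|\chi(y)-1|^2.$$
Since $|\chi\chi'(y)-1|\le|\chi(y)-1|+|\chi'(y)-1|$, Minkowski's inequality shows that $\sqrt{1-\psi}$ is subadditive on $G_\fq$. Hence the set $U=\{\psi\ge7/8\}$ satisfies
\begin{equation}\label{eq:UU}
U\cdot U\subset\{\psi\ge1/2\}.
\end{equation}

The set $U$ is compact, nonempty and closed under inversion. On $U$ we have $|\kappa|^2\ge7/8$, and $|\kappa|\le1/(2T|\vartheta|)$ then forces $|\vartheta|<1/T\le1/5$. Choose $\chi_0\in U$ with $\vartheta(\chi_0)$ maximal. Then $\vartheta\ge0$ on $\chi_0U$ and $\vartheta\le0$ on $\chi_0^{-1}U$. These two translates can meet only in $\{\vartheta=0\}$, which has measure zero.

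It follows from (\ref{eq:UU}) that $\{\psi\ge1/2\}$ has measure at least $2|U|$, where $|U|$ is the measure of $U$. Consequently
$$\int_{G_\fq\setminus U}\psi\ge\frac{|U|}2\ge\frac12\int_U\psi,\qquad\text{and so}\qquad\int_{G_\fq\setminus U}\psi\ge\frac13\int_{G_\fq}\psi.$$
Finally, $\psi^\epsilon\le1$ on $U$, and $\psi^\epsilon\le(7/8)^\epsilon\le1-\epsilon/8$ outside $U$. This gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $m=|B_1|\cdots|B_q|$ and $\epsilon=1/(k-1)$. Then
$$2+2\epsilon=\frac{2k}{k-1}\le\min(3,k/q).$$
Let $E_1,\ldots,E_k$ be the $k$ cyclic intervals of length $q$ in $\{1,\ldots,k\}$, and put $z_j=\prod_{i\in E_j}|\varphi_i|$. Each index lies in exactly $q$ of these intervals. Since $|\kappa|,z_j\le1$, the inequality of arithmetic and geometric means gives
$$|\kappa|^3\prod_{i=1}^k|\varphi_i|=|\kappa|^3\Bigl(\prod_{j=1}^kz_j^{k/q}\Bigr)^{1/k}\le\frac1k\sum_{j=1}^k(|\kappa|z_j)^{2+2\epsilon}=\frac1k\sum_{j=1}^k\psi_{E_j}^{1+\epsilon}.$$
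Every $E_j$ satisfies the hypotheses of Lemma \ref{lem:compare}(ii). Combining both parts of that lemma with Lemma \ref{lem:halasz}, we find
$$1-\frac3d+o(1)\le\Bigl(1-\frac\epsilon{24}\Bigr)\Bigl(1+\frac{3\Lambda}m\Bigr)\le1-\frac\epsilon{24}+\frac{3\Lambda}m.$$
As $k-q\ge2$, we have $d\ge|B_1|\cdots|B_k|\ge4m\ge8$. Lemma \ref{lem:mass} then gives $\Lambda\ge3/4$ for large $N$, and so $3/d\le\Lambda/m$. Therefore $\epsilon/24\le4\Lambda/m+o(1)$, that is,
$$\Lambda\ge\frac m{96(k-1)}+o(1).$$
Together with (\ref{eq:L}) this proves the theorem.
\end{proof}

\end{document}
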